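\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\Gl}{\operatorname{GL}}
\newcommand{\Sl}{\operatorname{SL}}
\newcommand{\Orm}{\operatorname{O}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fh}{\mathfrak{h}}
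\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\X}{\mathtt{X}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\va}{\mathsf{a}}
\newcommand{\vb}{\mathsf{b}}
\newcommand{\cl}{\mathsf{c}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\sff}{\mathsf{f}}
\newcommand{\DD}{\mathsf{D}}
\newcommand{\br}[1]{\{#1\}}
\newcommand{\dgal}[1]{\{\!\!\{#1\}\!\!\}}
\newcommand{\Cour}[1]{[\![#1]\!]}

\begin{document}

\title[Double quasi-Poisson algebras and arbitrary reductive groups]{Quasi-Poisson varieties from double quasi-Poisson algebras for arbitrary reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A double quasi-Poisson algebra with a moment map induces Hamiltonian quasi-Poisson structures on its representation spaces. The group at each vertex is general linear in the work of Van den Bergh, and orthogonal or symplectic in the twisted version of Arthamonov and Fairon. We prove that each of these groups can be replaced by an arbitrary reductive subgroup, with no further structure on the algebra. The bracket is corrected by an algebraic dynamical $r$-matrix which depends only on the groups. The new structure exists on a Zariski neighbourhood of the unit level of the moment map. It also exists on an \'etale cover of the whole space, apart from an explicit locus at orthogonal and symplectic vertices. Counterexamples show that the localisation cannot be avoided. As an application, we obtain multiplicative quiver varieties with arbitrary reductive groups at the vertices.
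\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $A$ be a finitely generated algebra over $A_0=\oplus_{s\in I}\CC e_s$, and let $\Rep(A,\alpha)$ be its scheme of representations of dimension $\alpha\in\mathbb N^I$. Van den Bergh \cite{VdB} showed that a double quasi-Poisson bracket on $A$ defines, through
\begin{equation}\label{Eq:VdB}
\br{a_{ij},b_{kl}}=\dgal{a,b}'_{kj}\,\dgal{a,b}''_{il},
\end{equation}
a quasi-Poisson structure \cite{AKSM} for the group $\Gl_\alpha=\prod_s\Gl_{\alpha_s}$. A moment map $\Phi\in A^\times$ becomes a $\Gl_\alpha$-valued moment map.

Other groups have been reached by putting more structure on $A$. Massuyeau and Turaev \cite{MT} allow one arbitrary reductive group when $A$ is a Hopf algebra and the bracket comes from a Fox pairing. Olshanski and Safonkin \cite{OS} use an anti-involution to reach $\Orm_N$ and $\Sp_N$ in the Poisson case. Arthamonov and Fairon extended the latter approach as follows (see \S\ref{ss:Rep} for the terminology).

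\begin{thm}[{\cite[Thm.~5.12]{AF}}]\label{Thm:AF}
Give each vertex the type $\Orm$ or $\Sp$, and let $\phi$ be a typed anti-involution of a double quasi-Poisson algebra $A$ which fixes the vertices and is compatible with the bracket. Then the twisted representation space $\Rep^{\phi,\theta}(A,\alpha)$ is quasi-Poisson for the corresponding product of orthogonal and symplectic groups. A moment map with $\phi(\Phi)\Phi=1$ induces a moment map on it.
\end{thm}

The introduction of \cite{AF} raises the problem of letting arbitrary reductive groups act at the different vertices. It points out that $\Sl_N$, and mixtures of $\Gl_N$ with $\Orm_N$ or $\Sp_N$, are already out of reach. For Poisson brackets one can pass to any subgroup by keeping the bracket and projecting the moment map, cf.\ \cite[Prop.~3.17]{AF}. For quasi-Poisson brackets both steps fail: the Jacobiator depends on the group, and there is no projection onto a subgroup. Near the identity one can take a logarithm, project, and exponentiate as in \cite{AMM,AKSM}, but the outcome is not algebraic.

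We give an algebraic solution for every double quasi-Poisson algebra with a moment map. Let $M$ be either $\Rep(A,\alpha)$ or a twisted representation space. In the twisted case we assume $\phi(\Phi)\Phi=1$, and we allow $\phi$ to permute the vertices. Then $M$ is a Hamiltonian quasi-Poisson scheme for a group $K=\prod_sK_s$ whose factors are general linear, orthogonal or symplectic (Proposition \ref{Pr:Tw}). Put $K_s'=K_s$ if $K_s$ is general linear. Otherwise, let $K_s'$ be the set of elements which do not have both $1$ and $-1$ as eigenvalues.

\begin{thm}\label{Thm:Main}
For each $s$, let $G_s\subset K_s$ be an arbitrary reductive subgroup. There exist an integer $m_s\geq1$, a smooth affine $G_s$-variety $U_s$ and equivariant morphisms
\[
U_s\to K_s\ \text{(\'etale)},\qquad p_s:U_s\to G_s,\qquad r_s:U_s\to\wedge^2\fk_s,
\]
all independent of $A$, with the following property. Give $\g_s$ the form of $\fk_s$ divided by $m_s$. Then $\widetilde M=M\times_K\prod_sU_s$ is a Hamiltonian quasi-Poisson scheme for $G=\prod_sG_s$, with moment map $(p_s)$ and bracket
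\begin{equation}\label{Eq:Main}
\br{f,g}_G=\br{f,g}+\sum_s\sum_{a,b}r_s^{ab}\,(F^s_a)_M(f)\,(F^s_b)_M(g),
\end{equation}
where $(F_a^s)$ is a basis of $\fk_s$. At each vertex separately, one can impose either of the following conditions.
\begin{itemize}
\item[(Z)] $U_s$ is a Zariski open subset of $K_s$ containing a prescribed central element, which $p_s$ sends to $1$.
\item[(E)] $m_s=1$, and the image of $U_s$ contains $K_s'$.
\end{itemize}
If $G_s=K_s$, one can also take $U_s=K_s$, $p_s=\mathrm{id}$, $r_s=0$ and $m_s=1$.
\end{thm}

The last choice gives back the Hamiltonian structures of \cite{VdB} and of Theorem \ref{Thm:AF}. In the untwisted case no anti-involution is needed, and with (E) the map $\widetilde M\to\Rep(A,\alpha)$ is surjective. The new structure is non-degenerate exactly where the old one is, and trace functions keep their Hamiltonian vector fields. We show in \S\ref{ss:Limits} that the theorem becomes false if one asks for $\widetilde M=M$, drops the moment map, or replaces $K_s'$ by $K_s$.

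The data $(U_s,p_s,r_s)$ are not unique, and we give closed formulas for $p_s$ only for classical groups. Our route is not the merger with \cite{MT} suggested in \cite{AF}: we change the group without cutting down the space, and we do not recover the results of \cite{MT}. In the same way, the theorem differs from the cross-sections of \cite{AKSM} and the reductions of \cite{LBS,BM}, which lower the dimension.

The proof has two parts. By the Dirac-geometric description of moment maps \cite{BC,ABM}, it suffices to find an equivariant map $p$ from (a localisation of) $K$ to $G$ which matches the equivariant Cartan $3$-forms up to a suitable $2$-form. The new point is that an \emph{algebraic} $p$ exists. The obstruction is additive under products of maps, so it vanishes on commutators. We write the identity map of $K$, as a formal series, as a product of $G$-valued maps, commutators and explicit unobstructed maps. A descent result for units of finite algebras then makes a power of this identity rational.

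\medskip
\textbf{Layout.}
Section \ref{S:Basics} fixes conventions and reproves Theorem \ref{Thm:AF} in the form that we use. Section \ref{S:Dirac} derives \eqref{Eq:Main} from a restriction datum. Such data are constructed in Section \ref{S:Zar} for (Z) and in Section \ref{S:Et} for (E). Section \ref{S:App} contains examples and counterexamples. The statements about units are proved in the appendix.

\section{Basics}\label{S:Basics}

Schemes are affine of finite type over $\CC$, and differential forms are algebraic. Reductive groups may be disconnected. If $G\subset\Gl(V)$ is reductive, the trace form is non-degenerate on $\g$, and $\pr:\End V\to\g$ is the orthogonal projection. A $G$-stable open set containing a closed orbit contains a $G$-stable affine neighbourhood of that orbit; we use this to shrink without further comment. Group commutators are written $(a,b)=aba^{-1}b^{-1}$.

\subsection{Quasi-Poisson geometry}

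Let $K$ be reductive, with a non-degenerate invariant symmetric form $\langle-,-\rangle$ on $\fk$. On a $K$-scheme $M$, the vector field $\xi_M$ is the derivative of the action of $\exp(-t\xi)$. Define $\nabla f\in\CC[M]\otimes\fk$ by $\langle\nabla f,\xi\rangle=\xi_M(f)$. On $K$, put
\[
\va(\xi)=\xi^L-\xi^R,\qquad \vb(\xi)=\tfrac12(\xi^L+\xi^R),
\]
so that $\va(\xi)$ generates conjugation. An invariant antisymmetric biderivation of $\CC[M]$ is \emph{quasi-Poisson} if
\begin{equation}\label{Eq:qP}
\Jac(f,g,h):=\br{f,\br{g,h}}+\text{cyclic}=\tfrac14\langle\nabla f,[\nabla g,\nabla h]\rangle .
\end{equation}
An equivariant morphism $\Xi:M\to K$ is a \emph{moment map} if
\begin{equation}\label{Eq:mom}
\br{h,f}=\vb(\nabla f)(h),\qquad h\in\CC[K],\ f\in\CC[M].
\end{equation}
Here functions on $K$ are pulled back by $\Xi$, and $\vb$ is extended $\CC[M]$-linearly. These are the conventions of \cite{VdB,AF}. The \emph{characteristic space} at a point is the span of the vectors $\br{f,-}$ and $\xi_M$. The structure is \emph{non-degenerate} where this is the whole tangent space.

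\subsection{(Twisted) representation spaces}\label{ss:Rep}

Let $N=\sum_s\alpha_s$, and let $\X(a)=(a_{ij})$ be the matrix representing $a\in A$. We refer to \cite{VdB} for the axioms of a double quasi-Poisson bracket and of a moment map. They are used through the following result of \cite[\S\S7.12--7.13]{VdB}: for the trace form on $\mathfrak{gl}_\alpha$, the bracket \eqref{Eq:VdB} satisfies \eqref{Eq:qP}, and $\X(\Phi)$ satisfies \eqref{Eq:mom}.

Fix an involution $s\mapsto\bar s$ of $I$ and signs $\epsilon_s=\epsilon_{\bar s}$, and put $\epsilon=\sum_s\epsilon_se_s$. A \emph{typed anti-involution} is an anti-automorphism $\phi$ of $A$ with $\phi(e_s)=e_{\bar s}$ and $\phi^2(a)=\epsilon a\epsilon$. It is \emph{compatible} with the bracket if
\[
\dgal{\phi(a),\phi(b)}=\phi(\dgal{a,b}'')\otimes\phi(\dgal{a,b}').
\]
Let $\Theta\in\Gl_N$ have non-zero blocks only in the positions $(s,\bar s)$, with $\Theta^T=\X(\epsilon)\Theta$. Put $\theta(x)=\Theta x^T\Theta^{-1}$. The twisted representation space $\Rep^{\phi,\theta}(A,\alpha)$ is the fixed subscheme of the involution $\sigma(\rho)=\theta^{-1}\circ\rho\circ\phi$. This involution intertwines the action of $g\in\Gl_\alpha$ with that of $\sigma(g):=\theta(g)^{-1}$.

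The group $K=\Gl_\alpha^\sigma$ has one factor $\Gl_{\alpha_s}$ for each pair $s\neq\bar s$. For $s=\bar s$ it has a factor $\Orm_{\alpha_s}$ if $\epsilon_s=1$ and $\Sp_{\alpha_s}$ if $\epsilon_s=-1$. We give $\fk$ the trace form of $\CC^N$. The setting of \cite{AF} is the one where $\bar s=s$ for all $s$.

\begin{prop}\label{Pr:Tw}
Let $\phi$ be a compatible typed anti-involution of a double quasi-Poisson algebra. Then $(f,g)\mapsto\frac12\br{f+\sigma^*f,g}$ descends to a quasi-Poisson bracket on $\Rep^{\phi,\theta}(A,\alpha)$ for $K$. If $\Phi$ is a moment map with $\phi(\Phi)\Phi=1$, then $\X(\Phi)$ is a $K$-valued moment map.
\end{prop}

\begin{proof}
We use the argument for Poisson involutions \cite{Xu}; see \cite{Ta} for a version with quasi-Hamiltonian $2$-forms. Take $f=\tr(u\X(a))$ and $g=\tr(v\X(b))$ with constant matrices $u,v$, and write $\dgal{a,b}=d'\otimes d''$. Then $\br{f,g}=\tr(u\X(d'')v\X(d'))$ and $\sigma^*f=\tr(\theta(u)\X(\phi a))$. Compatibility gives
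\[
\br{\sigma^*f,\sigma^*g}=\tr\big(\theta(u)\X(\phi d')\theta(v)\X(\phi d'')\big)=\sigma^*\br{f,g}.
\]
Decompose the coordinate ring as $\OO^+\oplus\OO^-$ under $\sigma$. The bracket respects this grading. Hence it descends to the ring $\OO^+/\OO^-\OO^-$ of the fixed subscheme, where it is given by the stated formula.

If $f\in\OO^+$ and $\xi\in\fk^\perp$, then $\xi_M(f)\in\OO^-$. So $\nabla f$ restricts on the fixed subscheme to the gradient for $K$, and \eqref{Eq:qP} descends. Finally, $\phi(\Phi)\Phi=1$ implies that $\X(\Phi)$ commutes with $\sigma$. Thus it maps the fixed subscheme to $K$, and \eqref{Eq:mom} descends when $h$ and $f$ are taken $\sigma$-invariant.
\end{proof}

\subsection{The class of an equivariant map}\label{ss:Class}

Let $\vartheta^L,\vartheta^R$ be the Maurer--Cartan forms of $K$, and put
\[
\eta_K=\tfrac1{12}\langle\vartheta^L,[\vartheta^L,\vartheta^L]\rangle,\qquad
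\beta_K(\xi)=\tfrac12\langle\vartheta^L+\vartheta^R,\xi\rangle .
\]
Recall that $\iota_{\va(\xi)}\eta_K=-d\beta_K(\xi)$, and that $\beta_K(\xi)(\va(\zeta))$ is antisymmetric in $\xi,\zeta$.

Let $Y$ be a smooth $G$-variety, $W$ a $G$-module, and $k:Y\to\Gl(W)$ a morphism which is equivariant for conjugation. Pulling back these forms for the trace form of $W$ gives a pair $\cl(k)=(\eta_k,\beta_k)$, where
\[
\eta_k=\tfrac16\tr\big((k^{-1}dk)^3\big),\qquad
\beta_k(\xi)=\tfrac12\tr\big(\xi(k^{-1}dk+dk\,k^{-1})\big),\quad\xi\in\g .
\]
For an invariant $2$-form $\omega$, put $\DD\omega=(d\omega,\ \xi\mapsto\iota_{\xi_Y}\omega)$. The \emph{class} $[k]$ is $\cl(k)$ modulo the vector space of all $\DD\omega$. Expanding $\cl(kl)$ gives the Polyakov--Wiegmann identity, which underlies fusion in \cite{AMM}:
\begin{equation}\label{Eq:PW}
\cl(kl)=\cl(k)+\cl(l)-\tfrac12\DD\tr(k^{-1}dk\wedge dl\,l^{-1}).
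\end{equation}
Hence $[kl]=[k]+[l]$. The class is also additive under direct sums, and it vanishes on commutators and on constant maps.

\section{From quasi-Poisson for $K$ to quasi-Poisson for $G$}\label{S:Dirac}

Let $G\subset K$ be reductive groups, each with its own form. Suppose that $k:U\to K$ is a $G$-equivariant \'etale morphism, $p:U\to G$ is equivariant, and $\omega$ is an invariant $2$-form on $U$. Vector fields and forms on $K$ lift to $U$ and keep their names. For $X+\lambda\in T_uU\oplus T_u^*U$ and $Y+\mu\in T_{p(u)}G\oplus T^*_{p(u)}G$, write
\begin{equation}\label{Eq:rel}
X+\lambda\sim Y+\mu\quad\Longleftrightarrow\quad dp(X)=Y\ \text{ and }\ \lambda=p^*\mu+\iota_X\omega .
\end{equation}
For $\xi\in\fk$, define
\[
\se(\xi)=\va(\xi)+\beta_K(\xi),\qquad
\sff(\xi)=\vb(\xi)+\tfrac14\langle\vartheta^L-\vartheta^R,\xi\rangle ,
\]
and define $\se_G,\sff_G$ on $G$ in the same way.

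\begin{defn}
The triple $(U,p,\omega)$ is a \emph{restriction datum} if
\begin{itemize}
\item[(R1)] $\eta_K-p^*\eta_G=d\omega$, and $\beta_K(\xi)-p^*\beta_G(\xi)=\iota_{\xi_U}\omega$ for all $\xi\in\g$;
\item[(R2)] at every point of $U$, the only $\xi\in\fk$ with $\se(\xi)\sim0$ is $\xi=0$.
\end{itemize}
\end{defn}

The second half of (R1) says that $\se(\xi)\sim\se_G(\xi)$ for $\xi\in\g$. Thus a restriction datum is a strong Dirac morphism in the sense of \cite{ABM}. For manifolds, the existence of the structure below follows from \cite{BC,ABM}. We give a direct proof, since representation schemes can be singular or non-reduced.

\begin{thm}\label{Thm:Dirac}
A restriction datum determines an equivariant morphism $R:U\to\End\fk$ with antisymmetric values and the following property. For every Hamiltonian quasi-Poisson $K$-scheme $M$, the bracket
\[
\br{f,g}_G=\br{f,g}+\langle\nabla f,R\nabla g\rangle
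\]
on $\widetilde M=M\times_KU$ is quasi-Poisson for $G$, with moment map $p$. The two structures have the same characteristic spaces.
\end{thm}

\begin{proof}
Equip $TU\oplus T^*U$ with the pairing $(X+\lambda\,|\,Y+\mu)=\lambda(Y)+\mu(X)$ and the Courant bracket
\[
\Cour{X+\lambda,Y+\mu}=[X,Y]+L_X\mu-\iota_Yd\lambda+\iota_X\iota_Y\eta_K ,
\]
and do the same on $G$. The Maurer--Cartan equations give the following standard facts \cite[\S3]{ABM}. The images of $\se$ and $\sff$ are complementary Lagrangian subbundles, $(\se(x)\,|\,\sff(y))=\langle x,y\rangle$, and
\begin{equation}\label{Eq:ef}
\Cour{\se(x),\se(y)}=\se([x,y]),\quad
\Cour{\se(x),\sff(y)}=\Cour{\sff(x),\se(y)}=\sff([x,y]),\quad
\Cour{\sff(x),\sff(y)}=\tfrac14\se([x,y]).
\end{equation}
The relation $\sim$ preserves pairings. Since $\eta_K-p^*\eta_G=d\omega$, Cartan's formulas show that related sections have related Courant brackets. For $x\in\fk$, define $\bar x\in\g$ by $\langle\bar x,\xi\rangle_\g=\langle x,\xi\rangle_\fk$ for all $\xi\in\g$.

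\smallskip\noindent\emph{Construction of $R$.}
At a point of $U$, the elements related to some $\sff_G(y)$ form a Lagrangian subspace $L$, the backward image of a Lagrangian subspace. If $\sff(x)+\se(\zeta)\sim\sff_G(y)$, then pairing with $\se(\xi)\sim\se_G(\xi)$ gives $y=\bar x$. Taking $x=0$ and using (R2), we see that $L\cap\se(\fk)=0$. So there is a unique antisymmetric $R$ such that
\begin{equation}\label{Eq:R}
\sff'(x):=\sff(x)+\se(Rx)\sim\sff_G(\bar x),\qquad x\in\fk .
\end{equation}
This is a linear system for $Rx$ with regular coefficients, whose matrix is injective at every point by (R2). Hence $R$ is regular. It is equivariant by uniqueness.

Let $v(x)=\vb(x)+\va(Rx)$ be the vector part of $\sff'(x)$. For constant $x,y,z\in\fk$, we compute $(\Cour{\sff'(x),\sff'(y)}\,|\,\sff'(z))$ in two ways: on $U$ by \eqref{Eq:ef} and the Leibniz rule, and on $G$ by \eqref{Eq:R}. The result is a dynamical Yang--Baxter equation,
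\begin{equation}\label{Eq:YB}
\tfrac14\langle x,[y,z]\rangle+\sum_{\rm cyc}\Big(\langle x,[Ry,Rz]\rangle-v(x)\langle y,Rz\rangle\Big)
=\tfrac14\langle\bar x,[\bar y,\bar z]\rangle_\g .
\end{equation}

\smallskip\noindent\emph{The moment map.}
Since $\widetilde M\to M$ is \'etale, the bracket and the action of $\fk$ lift uniquely. Identities between multiderivations persist, so \eqref{Eq:qP} holds on $\widetilde M$ and \eqref{Eq:mom} holds for $h\in\CC[U]$. The new bracket is $G$-invariant, and the gradient of $f$ for $G$ is $\overline{\nabla f}$. By \eqref{Eq:mom},
\begin{equation}\label{Eq:v}
\br{h,f}_G=v(\nabla f)(h),\qquad h\in\CC[U].
\end{equation}
By \eqref{Eq:R} we have $dp(v(x))=\vb_G(\bar x)$, so $p$ satisfies \eqref{Eq:mom} for $G$.

\smallskip\noindent\emph{The Jacobiator.}
Let $(F_a)$ be an orthonormal basis of $\fk$. Put $f_a=F_a(f)$ and $r^{ab}=\langle F_a,RF_b\rangle$, and sum over repeated indices. By invariance of the old bracket,
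\begin{align*}
\br{f,\br{g,h}_G}_G={}&\br{f,\br{g,h}}+\br{f,r^{ab}}_G\,g_ah_b\\
&+r^{ab}\big(\br{f,g_a}h_b+g_a\br{f,h_b}+f_a\br{g_b,h}+f_a\br{g,h_b}\big)\\
&+r^{ab}r^{cd}f_c\big(F_d(g_a)h_b+g_aF_d(h_b)\big).
\end{align*}
Sum cyclically, and put $(x,y,z)=(\nabla f,\nabla g,\nabla h)$. The second line cancels by antisymmetry. The third line gives
\[
\sum_{\rm cyc}r^{ab}r^{cd}f_c\,[F_d,F_a](g)\,h_b=\sum_{\rm cyc}\langle x,[Ry,Rz]\rangle .
\]
By \eqref{Eq:qP} and \eqref{Eq:v}, the first line gives the other terms on the left of \eqref{Eq:YB}, extended linearly over functions. Hence \eqref{Eq:qP} holds for $G$.

\smallskip\noindent\emph{Characteristic spaces.}
The Hamiltonian vectors of the two brackets differ by elements of $\fk_M$. So it suffices to show that the new characteristic space contains $\fk_M$. By \eqref{Eq:v}, it contains the image of the subspace $\g+v^*(T^*U)\subset\fk$. If $x$ is orthogonal to this subspace, then $\bar x=0$ and $v(x)=0$. Then \eqref{Eq:R} forces $\sff'(x)=0$, so $x=0$.
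\end{proof}

A product of restriction data is a restriction datum, and $R$ is then block diagonal. For $G=K$, the datum $(K,\mathrm{id},0)$ has $R=0$. To prove Theorem \ref{Thm:Main}, it therefore remains to construct data satisfying (Z) and (E) for a single pair $G\subset K\subset\Gl(V)$. After rescaling, we may assume that $\fk$ carries the trace form of $V$.

\section{Restriction data on Zariski open sets}\label{S:Zar}

Throughout this section, $G\subset\Gl(V)$ is reductive. The class of a $G$-valued map is computed in $V$.

\subsection{Maps of class zero}

For $G$-modules $E,E'$, we call \emph{null maps} the following equivariant morphisms on $\Gl(E)$:
\begin{align*}
\nu(l)&=(l\otimes1)\oplus l^{-\dim E'}\oplus(\det l)^{-1}&&\text{acting on }(E\otimes E')\oplus E\oplus\det E',\\
\nu(l)&=S^2l\oplus(\wedge^2l)^{-1}\oplus l^{-4}&&\text{acting on }S^2E\oplus\wedge^2E\oplus E .
\end{align*}
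They are multiplicative on commuting elements, and $\nu(e^x)=e^{d\nu(x)}$. For an endomorphism $x$ of any $G$-module, let $\tau(x)\in\CC[G]$ be the function $g\mapsto\tr(gx)$. By the Peter--Weyl theorem, $\tau$ is an equivariant isomorphism from $\bigoplus_{E\text{ simple}}\End E$ onto $\CC[G]$.

\begin{lem}\label{Lem:null}
\begin{enumerate}
\item For every null map $\nu$ and every equivariant $l$, one has $[\nu(l)]=0$.
\item Every $h\in\CC[G]$ whose differential vanishes at $1$ is a sum of functions $\tau(d\nu(x))$, with $\nu$ null.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We have $\cl(l\otimes1)=\dim E'\cdot\cl(l)+(0,\ \tr_{E'}(\xi)\,d\log\det l)$, and the last pair is $\cl$ of the scalar $\det l$ acting on $\det E'$. For the second kind, the trace forms of $S^2E$ and $\wedge^2E$ on $\mathfrak{gl}(E)$ differ by four times that of $E$. So $\cl(S^2l)-\cl(\wedge^2l)=4\cl(l)$.

(2) The idea is to separate weights by an Adams operation, as in $K$-theory. Let $J\subset\CC[G]$ be the ideal of $1$, and let $(\psi h)(g)=h(g^2)$. If $\chi_{E'}$ is the character of $E'$, the two kinds of null maps give respectively
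\[
\tau(d\nu(x))=\tau(x)(\chi_{E'}-\dim E')\quad(\text{when }\tr x=0),\qquad
\tau(d\nu(x))=2(\psi-2)\tau(x).
\]
The first functions span the ideal $J\cdot J^G$, and the second span the image of $\psi-2$. This image contains the constants. It remains to show that $\psi-2$ is surjective on the image $\bar J^2$ of $J^2$ in $\CC[G]/JJ^G$.

The isotypic components of this quotient are finite-dimensional, because those of $\CC[G]$ are finite over $\CC[G]^G$. The $G$-stable ideal $\bigcap_n\bar J^n$ is zero. Indeed, its support is closed, stable, and misses $1$ by Krull's theorem. But it lies in the unipotent variety, whose only closed orbit is $\{1\}$. So the $\bar J$-adic filtration is finite on each isotypic component. Finally, $\psi$ is equivariant and acts by $2^n$ on $\bar J^n/\bar J^{n+1}$. Hence $\psi-2$ is bijective on $\bar J^2$.
\end{proof}

\subsection{An algebraic substitute for the exponential}

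Let $Z$ be the smooth variety of pairs $(x,b)$, where $x\in\g$ and $b$ is a unit of $\CC[y]/(\det(y-x))$. It is an open subset of $\g\times\CC^{\dim V}$.

\begin{lem}\label{Lem:N}
There are an integer $\ell\geq1$ and an equivariant morphism $\mathsf N:Z\to G$, multiplicative in $b$, such that $\mathsf N(x,e^{\lambda y})=e^{\ell\lambda x}$ for all $\lambda\in\CC$.
\end{lem}

\begin{proof}
Diagonalise a maximal torus $T\subset G$. The projection $\pr$ maps diagonal matrices to $\g^T=\operatorname{Lie}T$, and it is defined over $\mathbb Q$ on them. So for some $\ell$, the map $\ell\pr$ is the differential of a homomorphism $\mathsf n$ from the diagonal torus to $T$.

Near any point of $Z$, choose a holomorphic branch of $\log b$ around the spectrum of $x$, and put
\[
\mathsf N(x,b)=\exp\big(\ell\pr((\log b)(x))\big).
\]
For $x=gtg^{-1}$ with $t\in\operatorname{Lie}T$, this equals $g\,\mathsf n(b(t))g^{-1}$. Such $x$ form a dense constructible set. Hence $\mathsf N$ is independent of the branch, equivariant and multiplicative. Its graph over that set is constructible, so $\mathsf N$ is rational. A holomorphic rational map on a smooth variety is regular. The last identity follows by choosing $\log b=\lambda y$.
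\end{proof}

\subsection{The theorem}

\begin{thm}\label{Thm:Key}
Let $W$ be a $G$-module. There exist $m\geq1$, a $G$-stable Zariski open neighbourhood $k:U\hookrightarrow\Gl(W)$ of $1$, and an equivariant morphism $p:U\to G$ with $p(1)=1$ and $[p]=m[k]$.
\end{thm}

\begin{proof}
Put $S=\End W$, and write $k=1+X$ with $X\in S$. Let $\Lambda$ be the local ring of $S/\!\!/G$ at the image of $0$, and $\hat\Lambda$ its completion. For a $G$-module $E$, the $\Lambda$-algebra
\[
\cE(E)=(\CC[S]\otimes\End E)^G\otimes_{\CC[S]^G}\Lambda
\]
is finite. It consists of the equivariant maps to $\End E$ defined on $G$-stable neighbourhoods of $0$. Its completion consists of the equivariant formal series.

\smallskip\noindent\emph{A linear identity.}
Define $x_0:S\to\g\subset\End V$ by $\tr_V(\xi\,x_0(Y))=\tr_W(\xi Y)$ for $\xi\in\g$. The function $\tau(Y)-\tau(x_0(Y))$ has zero differential at $1$. By Lemma \ref{Lem:null} and complete reducibility, there are finitely many null maps $\nu_i$ on groups $\Gl(E_i)$, $i\geq1$, and equivariant linear maps $x_i:S\to\End E_i$ such that
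\begin{equation}\label{Eq:lin}
\tau(Y)=\tau(x_0(Y))+\sum_{i\geq1}\tau\big(d\nu_i(x_i(Y))\big),\qquad Y\in S.
\end{equation}

\smallskip\noindent\emph{A homomorphism of unit groups.}
For $i\geq0$ and $1\leq j\leq\dim W$, put $x_{ij}=x_i(X^j)$. Define
\[
\cB=\prod_{i,j}\Lambda[y]/(\det(y-x_{ij})),\qquad
\kappa(b)=1_W\oplus\bigoplus_j\mathsf N(x_{0j},b_{0j})\oplus\bigoplus_{i\geq1,\,j}\nu_i\big(b_{ij}(x_{ij})\big).
\]
Let $E$ be the module on which $\kappa(b)$ acts, and $\cE=\cE(E)$. Then $\kappa:\cB^\times\to\cE^\times$ is a homomorphism. Since taking invariants commutes with base change, the same formula defines a homomorphism over every commutative $\Lambda$-algebra. Put $u=k\oplus1\in\cE^\times$.

\smallskip\noindent\emph{A formal solution.}
By the Cayley--Hamilton theorem, $\log k=\sum_{j=1}^{\dim W}\lambda_jX^j$ with $\lambda_j\in\hat\Lambda$. Take $\hat b_{0j}=e^{\lambda_jy/\ell}$, and $\hat b_{ij}=e^{\lambda_jy}$ for $i\geq1$. These series converge because $x_{ij}$ vanishes at $0$. Then $u\kappa(\hat b)^{-1}=e^z$, where
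\[
z=\log k\ \oplus\ \bigoplus_j(-\lambda_jx_{0j})\ \oplus\bigoplus_{i\geq1,\,j}\big(-\lambda_j\,d\nu_i(x_{ij})\big).
\]
Identity \eqref{Eq:lin} for $Y=\log k$ says that $\tau(z)=0$.

Write $E=\bigoplus_\varrho V_\varrho\otimes\CC^{n_\varrho}$ with distinct simple modules $V_\varrho$. By Peter--Weyl, the kernel of $\tau$ on $\End E$ is the sum of the off-diagonal blocks and of the spaces $\End V_\varrho\otimes\mathfrak{sl}_{n_\varrho}$. This is $[\End_GE,\End E]$. By complete reducibility, each homogeneous term of $z$ is therefore a sum of brackets $[a,x]$, with $a\in\End_GE$ and $x$ a homogeneous equivariant map. Lemma \ref{Lem:formal} shows that $e^z$ is a product of commutators in $(\cE\otimes\hat\Lambda)^\times$.

\smallskip\noindent\emph{Descent.}
By Proposition \ref{Pr:descent}, there are $m\geq1$ and $b\in\cB^\times$ such that $u^m\kappa(b)^{-1}$ is a product of commutators in $\cE^\times$. This finite identity holds on some $G$-stable affine neighbourhood $U$. Taking classes and using Lemma \ref{Lem:null}(1), we get
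\[
m[k]=[p],\qquad p=\prod_j\mathsf N(x_{0j},b_{0j}):U\to G.
\]
By equivariance $p(1)$ is central in $G$, so we may divide $p$ by this constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Main}, case (Z)]
Apply Theorem \ref{Thm:Key} with $W=V$, and restrict to $U\cap K$. We obtain $\cl(k)-\frac1m\cl(p)=\DD\omega$, which is (R1) for the form $\frac1m\tr$ on $\g$. At $k=1$ we have $\va(\xi)=0$ and $\beta_K(\xi)=\langle\xi,-\rangle$, so (R2) holds there. As (R2) is an open invariant condition, we can shrink $U$ so that it holds everywhere. Translation by a central element of $K$ preserves (R1) and (R2).
\end{proof}

\section{Restriction data on \'etale covers}\label{S:Et}

Away from the centre of $K$, condition (R2) is no longer automatic. We first show that the $1$-jet of $p$ and the value of $\omega$ can be prescribed at a point. We then find a choice which satisfies (R2).

\subsection{Prescribing jets}

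Let $H\subset G$ be reductive, and let $S$ be a smooth $H$-variety with a fixed point $o$. To \emph{localise} means to replace $(S,o)$ by an affine $H$-equivariant \'etale neighbourhood with a fixed point over $o$. In this subsection, $\cl$ and $\DD$ refer to $H$.

\begin{lem}\label{Lem:jets}
Let $k:S\to\Gl(V)$ be equivariant. Let $z\in G$ centralise $H$, let $\omega_0\in(\wedge^2T_o^*S)^H$, and let $P:T_oS\to T_zG$ be an equivariant linear map with $P^*\beta_G(\xi)=\beta_k(\xi)|_o$ for $\xi\in\fh$. After localising, there are an equivariant $p:S\to G$ and an invariant $2$-form $\omega$ with
\[
\cl(k)-\cl(p)=\DD\omega,\qquad p(o)=z,\qquad dp|_o=P,\qquad\omega|_o=\omega_0 .
\]
\end{lem}

\begin{proof}
Apply Theorem \ref{Thm:Key} to $H\subset\Gl(V)$ and an $H$-module $W$. The $m$-th power map of $H$ is \'etale at $1$. So on an \'etale neighbourhood of $1\in\Gl(W)$, we can extract an $m$-th root of the resulting map, and this root has the class of the identity map of $\Gl(W)$. Now pull back by an equivariant $l:S\to\Gl(W)$ with $l(o)=1$. After localising, we obtain an equivariant $l^\flat:S\to H$ with
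\[
l^\flat(o)=1,\qquad\cl(l)-\cl(l^\flat)=\DD\omega_l .
\]
As $\omega_l$ is a pull-back, it vanishes at $o$ if $dl|_o=0$. As $\xi_S$ vanishes at $o$, we also have
\begin{equation}\label{Eq:flat}
\tr_V(\xi\,dl^\flat|_o)=\tr_W(\xi\,dl|_o),\qquad\xi\in\fh .
\end{equation}

Choose an equivariant $x:S\to T_oS$ with $x(o)=0$ and $dx|_o=\mathrm{id}$. The map $G\to\g$, $g\mapsto\pr(z^{-1}g-1)$, is $H$-equivariant and \'etale at $z$. After localising, $z^{-1}Px$ therefore lifts to an equivariant $q:S\to G$ with $q(o)=z$ and $dq|_o=P$. Take $l=k(o)^{-1}k\oplus q^{-1}z$, whose class is $[k]-[q]$. The hypothesis on $P$ and \eqref{Eq:flat} give $dl^\flat|_o=0$. Thus $p=q\,l^\flat$ has the required $1$-jet, and $\cl(k)-\cl(p)=\DD\omega$ for some $\omega$.

It remains to adjust $\omega|_o$. Put $\varsigma=\frac12(\omega|_o-\omega_0)$. On $W=T_oS\oplus\CC$, consider the off-diagonal blocks $X=x:\CC\to T_oS$ and $Y=\varsigma(x,-):T_oS\to\CC$. Let $l$ now be the commutator $(1+X,1+Y)$, so that $dl|_o=0$. We have $\cl(1\pm X)=\cl(1\pm Y)=0$ by triangularity. Three applications of \eqref{Eq:PW} give $\cl(l)=\DD\omega_1$ with
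\[
\omega_1|_o=-\tr(dX\wedge dY)|_o=2\varsigma .
\]
Hence $\cl(l^\flat)=\DD(\omega_1-\omega_l)$ with $\omega_l|_o=0$, and $dl^\flat|_o=0$. By \eqref{Eq:PW}, replacing $p$ with $p\,l^\flat$ keeps its $1$-jet and changes $\omega|_o$ into $\omega|_o-2\varsigma=\omega_0$.
\end{proof}

\subsection{The problem at one point}

A pair $(P,\omega_0)$, made of a linear map $T\to T'$ and a $2$-form on $T$, defines a relation $\sim$ between $T\oplus T^*$ and $T'\oplus T'^*$ as in \eqref{Eq:rel}. Such relations compose, and they are invertible when $P$ is. From now on $K$ is general linear, orthogonal or symplectic, and both $\g$ and $\fk$ carry the trace form.

\begin{lem}\label{Lem:point}
Let $k_0\in K'$ be centralised by a reductive subgroup $H\subset G$. There are $z\in G$ centralising $H$, an $H$-equivariant linear map $P:T_{k_0}K\to T_zG$, and an $H$-invariant $2$-form $\omega_0$ on $T_{k_0}K$ such that $\se(\xi)\sim\se_G(\xi)$ for all $\xi\in\g$, and such that (R2) holds at $k_0$.
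\end{lem}

\begin{proof}
Call a \emph{frame} for $\fk$ an injective $H$-equivariant linear map $(a,\beta):\fk\to T\oplus T^*$ with Lagrangian image. We claim that, up to an invertible equivariant relation, a frame is determined by $\fk_0=\ker a$. Choose $H$-stable splittings $\fk=\fk_0\oplus\fk_1$ and $T=a(\fk_1)\oplus T_0$. Then $\beta$ identifies $\fk_0$ with the annihilator $T_0^*$ of $a(\fk_1)$, so $T\cong\fk_1\oplus\fk_0^*$. By isotropy there is a $2$-form $\omega$, zero on $T_0$, with $\iota_{a(\xi)}\omega=\beta(\xi)$ for $\xi\in\fk_1$. It relates the frame to the tautological frame on $\fk_1\oplus\fk_0^*$. This proves the claim.

Each $x\in\fk^H$ defines the \emph{additive frame} $\xi\mapsto[x,\xi]+\langle\xi,-\rangle$ on $T=\fk$. Take $x=tk_0$ if $K$ is general linear. Otherwise take $x=t(k_0\mp1)(k_0\pm1)^{-1}$, where one choice of sign is possible because $k_0\in K'$. For $t\neq0$, the elements $x$ and $k_0$ have the same centraliser. For small $t$, so do $y=\pr(x)$ and $z=e^y$.

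By the claim, the frame $\se$ at $k_0$ is isomorphic to the additive frame at $x$, and $\se_G$ at $z$ is isomorphic to the additive frame for $\g$ at $y$. The pair $(\pr,0)$ relates the two additive frames on $\g$. It relates the image of $\xi\in\fk$ to $0$ only if $\langle\xi,-\rangle=0$. The composite of these three relations is the required $(P,\omega_0)$.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem \ref{Thm:Main}, case (E)]
Let $k_0\in K'$ have a closed $G$-orbit. Its stabiliser $H$ is reductive. By Luna's slice theorem \cite{Lu}, there is a smooth affine $H$-stable subvariety $S\ni k_0$ such that $U=G\times_HS\to K$ is \'etale. Take $(z,P,\omega_0)$ from Lemma \ref{Lem:point}. For $\xi\in\fh$, the relation $\se(\xi)\sim\se_G(\xi)$ says that $P^*\beta_G(\xi)=\beta_K(\xi)$. So Lemma \ref{Lem:jets} applies to the restrictions of $P$ and $\omega_0$ to $T_{k_0}S$. After localising $S$, it gives $p$ and $\omega$ on $S$.

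Extend $p$ equivariantly to $U$, and put $\gamma(\xi)=\beta_K(\xi)-p^*\beta_G(\xi)$ for $\xi\in\g$. Note that $\gamma(\xi)(\zeta_U)$ is antisymmetric. Along $S$ we have $TU=\mathfrak q\oplus TS$, where $\mathfrak q$ is the orthogonal complement of $\fh$ in $\g$. Extend $\omega$ to $TU|_S$ by requiring $\iota_{\xi_U}\omega=\gamma(\xi)$ for $\xi\in\mathfrak q$. This identity then also holds for $\xi\in\fh$: on $TS$ by Lemma \ref{Lem:jets}, and on $\mathfrak q$ by antisymmetry. Being $H$-invariant, $\omega$ extends to a $G$-invariant form on $U$.

The invariant form $\eta_K-p^*\eta_G-d\omega$ is killed by every $\iota_{\xi_U}$, and it restricts to zero on $S$. Hence it vanishes, which proves (R1). At the base point, $(dp,\omega)$ and $(P,\omega_0)$ agree on $T_{k_0}S$, and both are determined on $\mathfrak q$ by $\se(\xi)\sim\se_G(\xi)$. So they are equal, and (R2) holds there. After shrinking, $U$ is a restriction datum whose image contains $k_0$.

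This image is open and $G$-stable, so it contains every orbit with $k_0$ in its closure. Eigenvalues are constant on orbit closures, so every orbit in $K'$ has a closed orbit of $K'$ in its closure. Hence these images cover $K'$. Finitely many suffice, and their disjoint union satisfies (E).
\end{proof}

\section{Applications}\label{S:App}

\subsection{Classical groups}

\begin{exmp}[Type $\mathtt A$]
For $\Sl_N\subset\Gl_N$, the finite cover $\Sl_N\times\CC^\times\to\Gl_N$ satisfies (E), with $p$ the first projection and $\omega=0$. For (Z), one can take $m=N$ and $p(k)=k^N/\det k$ on a neighbourhood of $1$.
\end{exmp}

\begin{exmp}[Types $\mathtt B,\mathtt C,\mathtt D$]\label{Ex:BCD}
Let $G$ be $\Orm_N$ or $\Sp_N$ inside $K=\Gl_N$, and let $\dagger$ denote the adjoint for the bilinear form. On a Zariski neighbourhood of $k=1$, the linear equation
\[
Xk+k^\dagger X=k-k^\dagger
\]
has a unique solution $X\in\g$. Then (Z) holds with
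\[
m=2,\qquad p(k)=(1+X)(1-X)^{-1}.
\]
Indeed, $\cl(l^\dagger)=-\cl(l)$ for every equivariant $l$. The equation says that $k(1+X)^{-1}$ is self-adjoint, so $[k]=[1+X]$. As $1-X=(1+X)^\dagger$, we get $[p]=2[k]$. This is a multiplicative counterpart of \cite[Prop.~3.17]{AF}, including its factor $\frac12$.
\end{exmp}

\subsection{Quivers}

Let $\Upsilon$ be a quiver with double $\overline\Upsilon$. The path algebra $\CC\overline\Upsilon$, localised at the elements $1+aa^*$, has a double quasi-Poisson bracket and a moment map \cite{VdB}. Its reductions are the multiplicative quiver varieties of \cite{CBS}. The orthogonal and symplectic versions in \cite{AF} require invertible arrows, and hence equal dimensions along each arrow \cite[Rem.~4.14]{AF}. Theorem \ref{Thm:Main} has no such constraint.

\begin{cor}
For any quiver $\Upsilon$, any dimension vector $\alpha$ and any reductive groups $G_s\subset\Gl_{\alpha_s}$, a $G$-stable affine open neighbourhood $\widetilde M$ of $0$ in $\Rep(\CC\overline\Upsilon,\alpha)$ is a non-degenerate Hamiltonian quasi-Poisson $G$-variety with $p(0)=1$. In particular, $p^{-1}(1)/\!\!/G$ is a non-empty affine Poisson scheme.
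\end{cor}

\begin{proof}
We have $\X(\Phi)(0)=1$, so we use (Z) at every vertex. At $0$ the bracket is the canonical symplectic one, so it is non-degenerate after shrinking. By \eqref{Eq:qP} and \eqref{Eq:mom}, invariant functions form a Poisson algebra, and their Hamiltonian vector fields kill the components of $p$. Hence the bracket descends to the reduction.
\end{proof}

\subsection{Limits of the theorem}\label{ss:Limits}

Examples \ref{Ex:glob}, \ref{Ex:nomom} and \ref{Ex:eig} rule out all brackets and all invariant forms, not only those of the shape \eqref{Eq:Main}. Example \ref{Ex:zar} concerns restriction data.

\begin{exmp}[One cannot take $\widetilde M=M$]\label{Ex:glob}
Take the quiver $1\to2$ with $\alpha=(2,1)$, so that $M=\{1+a^*a\neq0\}\subset\CC^4$. Let $G$ be the diagonal torus. The components of a $G$-valued moment map are units, hence of the form $c(1+a^*a)^j$. By \eqref{Eq:mom}, all the fields $\xi_M$ would be proportional. But generic orbits have dimension $2$.
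\end{exmp}

\begin{exmp}[(Z) and (E) cannot be combined]\label{Ex:zar}
Consider a restriction datum for $\Sl_2\subset\Gl_2$ on a non-empty open subset, with form $\frac1m\tr$ on $\g$. By equivariance, $p(\diag(k_1,k_2))=\diag(z,z^{-1})$, and exchanging $k_1,k_2$ inverts $z$. Condition (R1) gives $2\,d\log z=m\,d\log(k_1/k_2)$. So $m$ is even, and $z=\pm(k_1/k_2)^{m/2}$.

Moreover, the open subset cannot contain $k_0=\diag(1,-1)$. Otherwise $p(k_0)$ would be central, so $dp$ would have diagonal image at $k_0$. Then $\se(\xi)\sim0$ for every off-diagonal $\xi$, against (R2).
\end{exmp}

\begin{exmp}[The moment map is needed]\label{Ex:nomom}
The zero double bracket on the path algebra of the (undoubled) quiver $1\to2$ is quasi-Poisson, as one checks on the arrow. Take $M=\Mat_3$ and $G=\operatorname{SO}_3\times\Gl_3$. Suppose that an equivariant \'etale neighbourhood of $0$ is quasi-Poisson for $G$.

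Invariance under scalars makes the Taylor series of the bivector quadratic. Invariance under $\Gl_3$ then makes it a pair of $\operatorname{SO}_3$-maps between $\wedge^2\CC^3$ and $S^2\CC^3$. These vanish, so the right side of \eqref{Eq:qP} must vanish on $M$. Now evaluate it at the identity matrix on the linear functions dual to $x,y,z\in\mathfrak{sl}_3$, with $x$ symmetric. The value is a non-zero multiple of $\tr(x[y,z])$, a contradiction.
\end{exmp}

\begin{exmp}[One cannot replace $K'$ by $K$]\label{Ex:eig}
Take $A=\CC[z]/(z^2-1)$ with the zero bracket and $\Phi=z=\phi(z)$. For $K=\Sp_4$ we get $M=\{k\in K\mid k^2=1\}$. Let $k_0\in M$ have centraliser $G=\Sp_2\times\Sp_2$. The module $T_{k_0}M=\CC^2\otimes\CC^2$ has no non-zero invariant bivector and no non-zero equivariant linear map to $\g$. So for any Hamiltonian quasi-Poisson $G$-structure on an \'etale neighbourhood of $k_0$, the left side of \eqref{Eq:mom} vanishes to second order. The moment map is central at $k_0$, so every $\xi_M$ would also vanish to second order. This is false.
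\end{exmp}

\appendix

\section{Units in finite algebras}

This appendix proves Lemma \ref{Lem:formal} and Proposition \ref{Pr:descent}, which were used for Theorem \ref{Thm:Key}. The first is a variant of the logarithmic comparison between $K_1$ and traces, cf.\ \cite{Ol}. The second clears denominators in the manner of Quillen patching \cite{Qu}.

\subsection{Products of commutators}

\begin{lem}\label{Lem:formal}
Let $\bigoplus_{d\geq0}\cE_d$ be a graded $\CC$-algebra with finite-dimensional components, finite over a graded central subalgebra. Let $\hat\cE=\prod_d\cE_d$, and put $C=\prod_{d\geq1}C_d$ with $C_d=\sum_{i+j=d}[\cE_i,\cE_j]$. For $z\in C$, the element $e^z$ is a finite product of commutators in $\hat\cE^\times$.
\end{lem}

\begin{proof}
By the Campbell--Hausdorff formula, $\exp C$ is a group. It contains $(a,w)$ whenever $a$ is a unit and $w$ has constant term $1$. Let $b_1,\dots,b_r$ be homogeneous module generators, of degrees $d_j$. Then $C_d=\sum_{d_j<d}[b_j,\cE_{d-d_j}]$. Choose scalars $t_j$ such that $a_j=b_j+t_j$ is a unit, and let $a_{j,0}$ be its constant term.

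We solve $e^z=\prod_j(a_j,w_j)$ by successive approximation, starting from $w_j=1$. If the equation holds below degree $d$, its error in degree $d$ lies in $C_d$. For $d_j<d$, replace $w_j$ by $w_j(1+y_j)$ with $y_j\in\cE_{d-d_j}$. Since
\[
(a,ww')=(a,w)\,w(a,w')w^{-1},\qquad(a,w')=1+[a,w']a^{-1}w'^{-1},
\]
the product changes by $\sum_j[b_j,y_ja_{j,0}^{-1}]$ plus terms of degree above $d$. So we can cancel the error. The $w_j$ converge as $d\to\infty$.
\end{proof}

\begin{lem}\label{Lem:split}
Let $F$ be a field of characteristic zero, and let $E=\prod_i\Mat_{n_i}(F)\oplus\fn$ be a finite-dimensional algebra with radical $\fn$. Let $\mathbf D$ be the derived group of the algebraic group $E^\times$. Let $(\OO,\fo)$ be a local $F$-algebra with residue field $F$. Then every $v\in\mathbf D(\OO)$ with $v\equiv1$ modulo $\fo$ is a product of commutators $(a,w)$ with $a\in E^\times$ and $w\in1+E\otimes\fo$.
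\end{lem}

\begin{proof}
These products form a group $\Gamma$, normalised by $E^\times$, since $(a,w)^{-1}=(a^{-1},awa^{-1})$. The image of $v$ modulo $\fn$ lies in $\prod_i\Sl_{n_i}(\OO)$, so it is a product of elementary matrices. Separating their constant parts, we write it as a product of constant conjugates of elementary matrices $1+xE_{kl}$ with $x\in\fo$. Each of these is its own commutator with a constant diagonal matrix. Modulo $\Gamma$, we may therefore assume $\log v\in\fn\otimes\fo$.

The map $se^y\mapsto y$, for $s\in\prod_i\Gl_{n_i}$ and $y\in\fn$, is a homomorphism from $E^\times$ to $\fn/[E,\fn]$. It kills $\mathbf D$, so $\log v\in[E,\fn]\otimes\fo$. Put $\fn_1=\fn$ and $\fn_{i+1}=[\fn,\fn_i]$. For $a\in E^\times$ and $y\in\fn\otimes\fo$, we have $\log(a,e^y)\equiv[a,ya^{-1}]$ modulo $\fn_2\otimes\fo$. As units span $E$, we can reduce to $\log v\in\fn_2\otimes\fo$. For $a\in\fn$ and $y\in\fn_{i-1}\otimes\fo$, we have $\log(e^a,e^y)\equiv[a,y]$ modulo $\fn_{i+1}\otimes\fo$. This moves $\log v$ from $\fn_i\otimes\fo$ into $\fn_{i+1}\otimes\fo$. The process ends because $\fn$ is nilpotent.
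\end{proof}

\subsection{Descent from the completion}

We use two facts about $K_1$. If $1+ab$ is invertible, then $1+ab$ and $1+ba$ have the same class. For a semilocal $\mathbb Q$-algebra $\cE$, the map $\cE^\times/(\cE^\times,\cE^\times)\to K_1(\cE)$ is an isomorphism \cite{Va}.

\begin{prop}\label{Pr:descent}
Let $(\Lambda,\mathfrak m)$ be the local ring of a closed point of a scheme of finite type over $\CC$. Let $\cE$ and $\cB$ be finite $\Lambda$-algebras, with $\cB$ commutative. Suppose given homomorphisms $\kappa:(\cB\otimes\Lambda')^\times\to(\cE\otimes\Lambda')^\times$, natural in the commutative $\Lambda$-algebra $\Lambda'$. Let $\mathcal C(\Lambda')$ be the quotient of $(\cE\otimes\Lambda')^\times$ by the commutators and the image of $\kappa$. Then the kernel of $\mathcal C(\Lambda)\to\mathcal C(\hat\Lambda)$ is a torsion group.
\end{prop}

\begin{proof}
Call $u\in\cE^\times$ \emph{formally trivial} if its class lies in this kernel. By Noetherian induction, we assume the result for all proper quotients of $\Lambda$. There is nothing to prove if $\Lambda$ is Artinian. Otherwise, choose a minimal prime $\fp\neq\mathfrak m$ and a coefficient field $F\supset\CC$ of the Artinian ring $Q=\Lambda_\fp$. The units of $\cE_Q$ and $\cB_Q$ are the points of connected algebraic $F$-groups $\mathbf H$ and $\mathbf B$, and $\kappa$ gives a homomorphism $\mathbf B\to\mathbf H$. Let $\mathbf D$ be the derived group of $\mathbf H$, and put $\mathbf L=\kappa(\mathbf B)\mathbf D$.

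\smallskip\noindent\emph{Step 1: formally trivial units map into $\mathbf L(F)$.}
Let $\hat Q$ be the localisation of $\hat\Lambda$ at a prime minimal over $\fp\hat\Lambda$. Since $\Lambda$ is excellent, $\hat\Lambda/\fp\hat\Lambda$ is reduced. So $\hat Q$ is Artinian and flat over $Q$, with maximal ideal $\fp\hat Q$. Choose a coefficient field $F''\supset F$ of $\hat Q$. The map $Q\otimes_FF''\to\hat Q$ is onto by Nakayama's lemma, and it is injective by comparing lengths. Hence a formally trivial unit maps into $\mathbf L(F'')\cap\mathbf H(F)=\mathbf L(F)$.

\smallskip\noindent\emph{Step 2: a rational identity on $\mathbf L$.}
The map $\mathbf B\to\mathbf L/\mathbf D$ is a surjection between products of a torus and a vector group. So there are $m\geq1$ and a homomorphism $b:\mathbf L\to\mathbf B$ such that $u^m\kappa(b(u))^{-1}\in\mathbf D$ for all $u\in\mathbf L$.

Choose an extension $F'/F$ of finite degree $d$ over which $\cE_Q$ has the form required in Lemma \ref{Lem:split}. Apply that lemma over the local ring of $\mathbf L_{F'}$ at $1$, and embed $F'$ in $\Mat_d(F)$. We obtain an identity of $d\times d$ matrices over $\cE_Q$,
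\begin{equation}\label{Eq:word}
u^m\kappa(b(u))^{-1}\cdot\mathrm{Id}_d=\prod_j\big(a_j,w_j(u)\big).
\end{equation}
Here the $a_j\in\Gl_d(\cE_Q)$ are constant, and the $w_j$ are rational maps on $\mathbf L$ which are regular at $1$, with $w_j(1)=1$. Fix $F$-bases of $\cE_Q$ and $\cB_Q$, and let $x$ be the coordinate vector of $u-1$. The coordinates of $b(u)-1$ and $w_j(u)-1$ are then fractions $n(x)/q(x)$ of polynomials over $F$, with $n(0)=0$ and $q(0)=1$. We choose the common denominator $q$ so that \eqref{Eq:word} holds for all $u\in\mathbf L(F)$ with $q(x)\neq0$.

\smallskip\noindent\emph{Step 3: the maps $b$ and $w_j$ are $f$-adically continuous at $1$, for a suitable $f$.}
Let $\varepsilon:Q\to F\subset Q$ be the projection, and write $\Lambda$ as a localisation of an algebra generated by $t_1,\dots,t_r$. Let $\Lambda^+\subset Q$ be generated over the image of $\Lambda$ by the nilpotent elements $\varepsilon(t_i)-t_i$. This is a local ring, finite over $\Lambda$, and it contains $\Lambda_1=\varepsilon(\Lambda)\cong\Lambda/\fp$. It is also finite over $\Lambda_1$, which maps onto its reduced quotient.

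Choose $f\in\mathfrak m\setminus\fp$ such that $\Lambda_f$ embeds in $Q$ and contains $\Lambda^+$. Put $D=\Lambda_1[1/\varepsilon(f)]$. Since $f-\varepsilon(f)$ is a nilpotent element of $\Lambda^+$, the ring $\Lambda_f$ is finite over $D$, and $\Lambda_f\otimes_DF=Q$. After replacing $f$ by a multiple, we may assume that:
\begin{itemize}
\item the chosen bases are $D$-bases of $\cE_f$ and $\cB_f$;
\item the polynomials of Step 2 have coefficients in $D$;
\item each $a_j$ lies in $\Gl_d(\cE_f)$.
\end{itemize}
Give $\cE_f$ the topology in which the images of the $f^n\cE$ form a basis of neighbourhoods of $0$, and do the same for $\cB_f$. In coordinates, this is the topology given by the subgroups $\varepsilon(f)^n\Lambda_1$ of $D$. Indeed, both topologies can be computed with a finite generating $\Lambda^+$-submodule, on which the powers of $f$ and of $\varepsilon(f)$ are cofinal.

If $u\in\cE_f\cap\mathbf L(F)$ is close to $1$, then $q(x)\in1+\varepsilon(f)\Lambda_1$ is a unit of the local ring $\Lambda_1$. Hence $b(u)\in\cB_f$ and $w_j(u)\in\Mat_d(\cE_f)$, and both tend to $1$ with $u$.

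\smallskip\noindent\emph{Step 4: for large $N$, every formally trivial $u\in1+f^N\cE$ has torsion class.}
Fix $n\geq1$ such that $f^n\cE\to\cE_f$ and $f^n\cB\to\cB_f$ are injective. Then $1+f^n\Mat_d(\cE)$ is an open subgroup of $\Gl_d(\cE_f)$. By naturality, $\kappa$ maps $1+f^n\cB$ into $1+f^n\cE$. By Steps 1 and 3, for large $N$ we have $b(u)\in1+f^n\cB$, and the matrices $w_j=w_j(u)$ and $a_jw_ja_j^{-1}$ lie in that open subgroup. So \eqref{Eq:word} holds in $\Gl_d(\cE)$.

Fix $c$ such that each $P_j=f^ca_j$ lies in $f^n\Mat_d(\cE)$. For large $N$, so does $P_j'=f^{-c}(w_j-1)a_j^{-1}$. Then $a_jw_ja_j^{-1}=1+P_jP_j'$ and $w_j=1+P_j'P_j$ have the same class in $K_1(\cE)$. Hence $(u^m\kappa(b(u))^{-1})^d$ is trivial in $K_1(\cE)$, and $u^{md}$ is trivial in $\mathcal C(\Lambda)$.

\smallskip\noindent\emph{Step 5: conclusion.}
Let $u$ be formally trivial. By induction, some power $u^{m'}$ is trivial in $\mathcal C(\Lambda/f^N)$. Units of $\cE/f^N\cE$ and $\cB/f^N\cB$ lift to units, since $f$ lies in the Jacobson radicals. So $u^{m'}$ has the same class as an element of $1+f^N\cE$. This element is again formally trivial, and Step 4 applies to it.
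\end{proof}

\end{document}
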